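\documentclass[11pt]{article}

\usepackage{amsfonts,amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{conjecture}[theorem]{Conjecture}

\newcommand{\A}{\mathcal{A}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Imin}{I_{\mathrm{min}}}
\newcommand{\Cor}{\mathrm{Cor}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\mn}{\medskip\noindent}

\begin{document}

\title{Chv\'atal's Correlation Inequality and Entropy\\ in Product Spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Friedgut, Kahn, Kalai and Keller recast Chv\'atal's conjecture as a lower bound on the
correlation of two increasing families in terms of the smallest influence of one of them.
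Chang, Liu and Liu recently proved this bound, which concerns uniform measure on the cube.
We prove an inequality of the same kind for every product measure on a product of finite
chains, with the entropy of the second family in place of its variance. The entropy factor
is best possible, whatever the measure of that family. For the $p$-biased cube we also find
the best constant in the variance bound. Together these results determine the least possible
ratio of correlation to minimum influence within a factor $5/2$, for every bias and every
measure, and show that tribes are asymptotically extremal when either parameter tends to $0$ or $1$.
\end{abstract}

\section{Introduction}\label{sec:intro}

\noindent{\em Definitions.}
Throughout, $\Omega=\Omega_1\times\cdots\times\Omega_n$ is a product of finite chains,
ordered coordinatewise, and $\mu=\mu_1\times\cdots\times\mu_n$ is a product probability
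measure of full support. A function on $\Omega$ is \emph{increasing} if it is nondecreasing
in each variable, and a family $\A\subseteq\Omega$ is increasing if its indicator $\chi_\A$ is.
We write $\mu(f)$ for expectation, and $\Cor(\A,\B)=\mu(\A\cap\B)-\mu(\A)\mu(\B)$.

The \emph{$p$-biased cube} is the case $\Omega_k=\{0,1\}$, $\mu_k(1)=p$. There we put
$q=1-p$, define the \emph{influences} of an increasing $\A$ by
\[
I_k(\A)=\mu(\A\mid x_k=1)-\mu(\A\mid x_k=0),
\]
and let $\Imin(\A)$ be the least of them.

\medskip
Harris \cite{Harris} showed that $\Cor(\A,\B)\ge0$ for increasing $\A$ and $\B$, and the search
for lower bounds in terms of influences goes back to Talagrand \cite{Talagrand}; see also
\cite{KMS,Eldan}. Friedgut, Kahn, Kalai and Keller \cite{FKKK} found that Chv\'atal's conjecture
\cite{Chvatal} on intersecting subfamilies of a decreasing family is one such bound. It says that
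for $p=1/2$ we have $\Cor(\A,\B)\ge\frac14\Imin(\A)$ whenever $\A$ is increasing and $\B$ is
maximal intersecting. For an arbitrary increasing $\B$ of measure $t$, still with $p=1/2$, they proved
\cite[Corollary 4.7]{FKKK}
\begin{equation}\label{eq:FKKK}
\Cor(\A,\B)\ \ge\ c\,t(1-t)\,\frac{\Imin(\A)}{\sqrt{\ln(e/\Imin(\A))}},
\end{equation}
and conjectured that the denominator can be dropped. Chang, Liu and Liu \cite{CLL} have now
proved both conjectures, the second in the form
\begin{equation}\label{eq:CLL}
\Cor(\A,\B)\ \ge\ \tfrac12\,t(1-t)\,\Imin(\A)\qquad(p=1/2).
\end{equation}
Keevash \cite{Keevash} went on to prove Kahn's strengthening of Chv\'atal's conjecture, and
Ellis, Filmus and Friedgut \cite{EFF} gave a short spectral version of the argument.

The factor $t(1-t)$ in \eqref{eq:CLL} is the variance of $\chi_\B$. The edge-isoperimetric
inequality suggests that it should really be the entropy, $t\ln(1/t)$. This possibility is
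raised in \cite[Section 8]{FKKK}, and refuted there by taking for $\A$ the complement of a point.
Our main result says that the entropy bound becomes true, for all product measures, once the
effect of a variable on $\A$ is measured from the level $\mu(\A\mid\B)$ rather than from $\mu(\A)$.
Write $f_k$ for the conditional expectation of $f$ given $x_k$, and $a_+=\max(a,0)$.

\begin{theorem}\label{thm:main}
Let $f:\Omega\to[0,\infty)$ be increasing with $\alpha=\mu(f)>0$, let $\B\subseteq\Omega$ be
increasing with $t=\mu(\B)>0$, and set $r=\mu(f\mid\B)$. Then
\begin{equation}\label{eq:main}
r-\alpha\ \ge\ \alpha\ln\frac r\alpha\ \ge\ \ln\frac1t\cdot\min_{k}\,\mu\big((f_k-r)_+\big).
\end{equation}
\end{theorem}
\noindent
For no $t\in(0,1)$ can $\ln(1/t)$ be replaced by a larger number, even in the inequality
between the outer terms and with $f$ an indicator (see Section~\ref{sec:examples}).

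On the cube, Theorem~\ref{thm:main} gives a correlation inequality, and also a flow in the manner of
Kleitman \cite{Kleitman}, with no assumption that $\B$ is intersecting.
A probability measure $\nu$ \emph{flows to} $\nu'$ if there are random $x\sim\nu$ and $x'\sim\nu'$
with $x\le x'$.

\begin{corollary}\label{cor:cube}
Let $\B$ be an increasing family of measure $t>0$ in the $p$-biased cube, and set $L=\ln(1/t)$.

\mn
{\rm (a)} For every increasing $\A$,
\begin{equation}\label{eq:cube}
\Cor(\A,\B)\ \ge\ \frac{pq}{1+pL}\;t\ln\frac1t\cdot\Imin(\A).
\end{equation}
{\rm (b)} There are convex coefficients $\lambda_1,\dots,\lambda_n$ such that
\[
\frac{1}{1+pL}\,\mu+\frac{pL}{1+pL}\sum_k\lambda_k\,\mu(\,\cdot\mid x_k=1)
\quad\text{flows to}\quad\mu(\,\cdot\mid\B).
\]
\end{corollary}

We also find the best constant in the variance bound for each bias.

\begin{theorem}\label{thm:variance}
For increasing $\A,\B$ in the $p$-biased cube, with $\mu(\B)=t$,
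\begin{equation}\label{eq:variance}
\Cor(\A,\B)\ \ge\ \min(p,q)\,t(1-t)\,\Imin(\A).
\end{equation}
For every $p$ the constant $\min(p,q)$ is best possible.
\end{theorem}
\noindent
At $p=1/2$ this is \eqref{eq:CLL}, and for $p=2^{-j}$ it follows from \eqref{eq:CLL} by writing each
variable as a product of $j$ fair bits. For small $p$, \eqref{eq:cube} exceeds \eqref{eq:variance} by a factor
of about $2\ln2$ when $t=1/2$, and by a factor of order $\min(\ln(1/t),1/p)$ when $t$ is small.

To say how close these bounds come to the truth, let $c(p,t)$ be the infimum of
$\liminf\Cor(\A,\B)/\Imin(\A)$ over all sequences of pairs of increasing families in $p$-biased
cubes with $\Imin(\A)>0$ and $\mu(\B)\to t$. The tribes example of \cite[Section 7]{FKKK} and its dual
bound $c(p,t)$ by
\[
\T(p,t)=\min\Big\{p\,t\ln\frac1t,\ \ q\,(1-t)\ln\frac1{1-t}\Big\}.
\]

\begin{theorem}\label{thm:profile}
For all $p,t\in(0,1)$,
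\[
\tfrac25\,\T(p,t)\ \le\ c(p,t)\ \le\ \T(p,t).
\]
Moreover $c(p,t)/\T(p,t)\to1$ if either of $p,t$ tends to $0$ or $1$ while the other is fixed.
\end{theorem}
\noindent
We believe that $c=\T$ everywhere, but have not proved it. In particular, on the line $p=1/2$ we recover
\eqref{eq:CLL} without improving it.

Like the proofs in \cite{CLL,Keevash,EFF}, ours starts by bounding the size of $\A\cap\B$ below by
a rank. Those papers then estimate the rank by the trace of a square, and we adapt that
argument to prove Theorem~\ref{thm:variance} in Section~\ref{sec:variance}.
For Theorem~\ref{thm:main} we instead plant a random copy of $\B$ in a large torus, weight it so that
no point has large expected leverage, and follow a von Neumann entropy as the copy is revealed.
Section~\ref{sec:prelim} prepares the tools and Section~\ref{sec:proof} gives the proof. The examples, and the
proof of Theorem~\ref{thm:profile}, are in Section~\ref{sec:examples}.

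\section{Reformulation and preliminaries}\label{sec:prelim}

\subsection{Reformulation on the cube}

\begin{proof}[Proof of Corollary~\ref{cor:cube} from Theorem~\ref{thm:main}]
On the cube, $\mu((f_k-r)_+)\ge p\,(f_k(1)-r)$. So \eqref{eq:main} gives, for every increasing $f\ge0$,
\begin{equation}\label{eq:linear}
(1+pL)\,\mu(f\mid\B)\ \ge\ \mu(f)+pL\min_k\mu(f\mid x_k=1).
\end{equation}
For (a), take $f=\chi_\A$ and substitute $\mu(\A\mid x_k=1)=\mu(\A)+qI_k(\A)$ and
$\mu(\A\mid\B)=\mu(\A)+\Cor(\A,\B)/t$.

For (b), apply the minimax theorem to the simplex of convex coefficients and the polytope of increasing
$f:\Omega\to[0,1]$. It provides a single $\lambda$ for which \eqref{eq:linear} holds for all these $f$ with the minimum
replaced by $\sum_k\lambda_k\mu(f\mid x_k=1)$. By max-flow min-cut this is the assertion.
\end{proof}

\subsection{Intersections and ranks}\label{sec:rank}

For the rest of this section, $\A$ and $\B$ are nonempty and increasing, the numbers $\mu_k(b)$ are
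rational, and $m$ is a common denominator for them. Let $C$ be the group of complex $m$th roots of
unity and $Z=C^n$. We give $\mathbb{C}^Z$ the standard (unnormalized) inner product.

Let $\pi_k:\{0,\dots,m-1\}\to\Omega_k$ be the nonincreasing map that takes each value $b$ exactly
$m\mu_k(b)$ times, and for $e\in\{0,\dots,m-1\}^n$ put $\pi(e)=(\pi_k(e_k))_k$. Then $\pi^{-1}(\A)$ is a
decreasing set of $m^n\mu(\A)$ exponents. Define
\[
V=V_\A=\mathrm{span}\{z^e:\pi(e)\in\A\}\subseteq\mathbb{C}^Z,\qquad z^e=\prod_k z_k^{e_k}.
\]
The orthogonal projection onto $V$ has entries
\[
P(z,z')=m^{-n}\sum_{\pi(e)\in\A}z^e\,\overline{z'^{\,e}},
\]
so all its diagonal entries equal $\mu(\A)$.

A \emph{$k$-slice} is a set $\{z\in Z:z_k=a\}$. Grouping the exponents by the value of $\pi_k(e_k)$, we see that
the principal submatrix of $P$ on a $k$-slice is
\begin{equation}\label{eq:slice}
\sum_{b\in\Omega_k}\mu_k(b)\,P_b .
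\end{equation}
Here $P_b$ is the orthogonal projection built in the same way, in $n-1$ variables, from the section of $\A$ at
$x_k=b$. Its diagonal entries equal $\mu(\A\mid x_k=b)$.

Now choose $mn$ independent random \emph{labels} $\xi_k(a)\sim\mu_k$, for $1\le k\le n$ and $a\in C$, and define
$\xi:Z\to\Omega$ by $\xi(z)=(\xi_k(z_k))_k$. The symbol $\E$ will denote expectation over the labels.

\begin{lemma}\label{lem:rank}
Let $d(\xi)$ be the dimension of the space of restrictions of members of $V$ to $\xi^{-1}(\B)$. As $m\to\infty$,
\[
m^{-n}\,\E\, d(\xi)\le\mu(\A\cap\B)+o(1).
\]
\end{lemma}
\noindent
This extends the monomial argument of \cite[Lemma 3.1]{CLL}, which is stated as a rank formula in
\cite[Section 3]{Keevash}.

\begin{proof}
For each $k$, list $C$ as $a_{k,0},\dots,a_{k,m-1}$ so that $\pi'_k(j):=\xi_k(a_{k,j})$ is nonincreasing in $j$.
The polynomial
\[
N_e(z)=\prod_k\prod_{j<e_k}(z_k-a_{k,j})
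\]
is $z^e$ plus a combination of monomials whose exponents lie below $e$ coordinatewise. Since $\pi^{-1}(\A)$ is
decreasing, the $N_e$ with $\pi(e)\in\A$ form a basis of $V$.

If $N_e(z)\ne0$, then for each $k$ we have $z_k=a_{k,j}$ with $j\ge e_k$, and so $\xi(z)\le\pi'(e)$. Thus $N_e$ vanishes on
$\xi^{-1}(\B)$ unless $\pi'(e)\in\B$, and
\[
d(\xi)\le|\{e:\pi(e)\in\A,\ \pi'(e)\in\B\}|\le m^n\mu(\A\cap\B)+|\{e:\pi(e)\ne\pi'(e)\}|.
\]
By the law of large numbers, the sorted lists $\pi_k$ and $\pi'_k$ differ in an expected $o(m)$ places.
\end{proof}

\subsection{Leverage and entropy}\label{sec:leverage}

We identify a real function on $Z$ with the corresponding diagonal matrix. For $h:Z\to[0,\infty)$, let $Q_h$ be the
orthogonal projection onto $\sqrt h\,V$, and put
\[
\rho_z(h)=Q_h(z,z),\qquad\theta_z(h)=h(z)\rho_z(h).
\]
The numbers $\rho_z(h)$ are known as \emph{leverage scores}. Their sum is the dimension of the restriction of
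$V$ to the support of $h$, and $\rho_z(1)=\mu(\A)$. Completing the square gives
\begin{equation}\label{eq:sup}
\theta_z(h)=\max_{\psi\in V}\Big\{2h(z)\,\mathrm{Re}\,\psi(z)-\sum_{w\in Z}h(w)|\psi(w)|^2\Big\}.
\end{equation}
So $\theta_z$ is a supremum of linear functions of $h$. It is therefore convex, positively homogeneous,
subadditive and lower semicontinuous.

For strictly positive $h$, the operator $G=PhP$ is positive definite on $V$. Functions of $G$ are taken on $V$ and
extended by zero to $V^\perp$; thus $Q_h=\sqrt h\,G^{-1}\sqrt h$. Define
\[
\Psi(h)=\sum_zh(z)\ln h(z),\qquad\Phi(h)=\mu(\A)\,\Psi(h)-\tr(G\ln G).
\]
Note that $\Phi$ vanishes on constants. The next two lemmas say that small leverage makes $\Phi$ small,
and also makes it strongly convex along slices.

\begin{lemma}\label{lem:upper}
For $h>0$ and any number $\kappa>0$,
\[
\Phi(h)\le\sum_z\Big(\frac{\theta_z(h)}{\kappa}+\mu(\A)(\ln\kappa-1)\,h(z)\Big).
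\]
\end{lemma}

\begin{proof}
Let $(\psi_i)$ be an orthonormal basis of $V$ with $G\psi_i=\sigma_i\psi_i$. Then
\[
\sum_i|\psi_i(z)|^2=\mu(\A),\qquad\sigma_i=\sum_zh(z)|\psi_i(z)|^2,\qquad
\rho_z(h)=\sum_i|\psi_i(z)|^2\,\frac{h(z)}{\sigma_i}.
\]
The first two identities give $\Phi(h)=\sum_{i,z}h(z)|\psi_i(z)|^2\ln(h(z)/\sigma_i)$. Now use
$\ln u\le u/\kappa+\ln\kappa-1$.
\end{proof}

\begin{lemma}\label{lem:convex}
Let $h>0$, let $\delta:Z\to\mathbb{R}$ vanish outside some $k$-slice, and let $U\subseteq\Omega_k$. Then
\[
\frac{d^2}{du^2}\Phi(h+u\delta)\Big|_{u=0}\ \ge\
\sum_{b\in U}\mu_k(b)\sum_z\frac{\delta(z)^2}{h(z)}\Big(\mu(\A\mid x_k=b)-\rho_z(h)\Big).
\]
\end{lemma}

\begin{proof}
Let $D=P\delta P$, with entries $D_{ij}$ in the basis $(\psi_i)$. The formula for the derivative of a matrix
function (see \cite[Chapter V]{Bhatia}) gives
\[
\frac{d^2}{du^2}\tr\big((G+uD)\ln(G+uD)\big)\Big|_{u=0}
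=\sum_{i,j}|D_{ij}|^2\,\frac{\ln\sigma_i-\ln\sigma_j}{\sigma_i-\sigma_j},
\]
where the quotient means $1/\sigma_i$ if $\sigma_i=\sigma_j$. By convexity of $1/x$, the quotient is at most
$\frac12(\sigma_i^{-1}+\sigma_j^{-1})$. Hence, with $v=\delta/\sqrt h$, the sum is at most
\[
\tr(DG^{-1}D)=\tr(P\,vQ_hv).
\]
The second derivative of $\mu(\A)\Psi(h+u\delta)$ at $0$ is $\mu(\A)\tr(v^2)=\tr(Pv^2)$. So the left side in the lemma
is at least $\tr(PW)$, where $W=v(I-Q_h)v$.

The matrix $W$ is positive semidefinite, and its rows and columns outside the slice are zero. Restricting all matrices to
the slice and using \eqref{eq:slice}, we get
\[
\tr(PW)=\sum_{b\in\Omega_k}\mu_k(b)\tr(P_bW).
\]
Every term is nonnegative, so we may discard those with $b\notin U$. For the others, since $vQ_hv$ is positive
semidefinite and $P_b$ is a projection,
\[
\tr(P_bW)\ge\tr(P_bv^2)-\tr(vQ_hv)=\sum_zv(z)^2\big(\mu(\A\mid x_k=b)-\rho_z(h)\big).\qedhere
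\]
\end{proof}

\section{Proof of Theorem~\ref{thm:main}}\label{sec:proof}

The first inequality in \eqref{eq:main} is $\ln u\le u-1$. For the second, we may assume by continuity that the
$\mu_k$ take rational values. Fix $s>r$; by Harris' inequality, $s>\alpha$. Put
\[
\gamma=\min_k\mu\big((f_k-s)_+\big).
\]
Since we can let $s$ decrease to $r$, it is enough to prove
\begin{equation}\label{eq:goal}
\alpha\ln(s/\alpha)\ \ge\ \gamma\ln(1/t).
\end{equation}

Write $f=\sum_ic_i\chi_{\A_i}$, with $c_i>0$ and the $\A_i$ nonempty and increasing. From now on $\rho_z$, $\theta_z$
and $\Phi$ denote the sums, with weights $c_i$, of the corresponding functions for the $\A_i$. The convexity properties of
$\theta_z$ persist, and $\rho_z(1)=\alpha$. By linearity, Lemmas~\ref{lem:upper} and~\ref{lem:convex} hold with $\alpha$
in place of $\mu(\A)$ and $f_k(b)$ in place of $\mu(\A\mid x_k=b)$.

Since $\sum_ic_i\mu(\A_i\cap\B)=rt$, Lemma~\ref{lem:rank} allows us to fix $m$ so large that
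\begin{equation}\label{eq:average}
m^{-n}\,\E\sum_z\rho_z(H\circ\xi)<st
\quad\text{for every $H:\Omega\to[0,\infty)$ with support exactly $\B$.}
\end{equation}

\subsection{A weight with small leverage}

Inequality \eqref{eq:average} says that the average leverage on the copy of $\B$ is less than $s$. We first choose $H$ so that
the bound $s$ holds at each point of $\B$ separately. Reweightings of this sort go back to Barthe \cite{Barthe} and
Forster \cite{Forster}. Ours, including the use of semicontinuity, is closest to that of Cohen et al.\
\cite[Section 5]{Cohen}.

For $y\in\Omega$ and $H:\Omega\to[0,\infty)$, let
\[
\Theta_y(H)=\E\big[\theta_z(H\circ\xi)\mid\xi(z)=y\big].
\]
This does not depend on $z$, because the spaces $V_{\A_i}$ and the law of $\xi$ are invariant under translations of the
group $Z$. Being a finite average, $\Theta_y$ inherits from $\theta_z$ the properties listed after \eqref{eq:sup}.

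\begin{proposition}\label{prop:weight}
There is a nonzero $H^*:\Omega\to[0,1]$, vanishing outside $\B$, such that $\Theta_y(H^*)\le sH^*(y)$ for all $y\in\Omega$.
\end{proposition}

\begin{proof}
Let $0<\varepsilon<1$, and consider functions $H\in[\varepsilon,1]^\B$, extended by zero. For $y\in\B$ put
$R_y(H)=\Theta_y(H)/H(y)$. This is continuous in $H$, since $\Theta_y$ is finite and convex on $(0,\infty)^\B$.
By \eqref{eq:average},
\begin{equation}\label{eq:averageR}
\sum_{y\in\B}\mu(y)R_y(H)<st.
\end{equation}
Brouwer's theorem gives an $H_\varepsilon$ such that, for each $y\in\B$, the value $H_\varepsilon(y)$ is the point of
$[\varepsilon,1]$ nearest to $H_\varepsilon(y)+s-R_y(H_\varepsilon)$. Thus $R_y(H_\varepsilon)\le s$ wherever
$H_\varepsilon(y)>\varepsilon$, and $R_y(H_\varepsilon)\ge s$ wherever $H_\varepsilon(y)<1$. The latter fact and
\eqref{eq:averageR} force $\max H_\varepsilon=1$.

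Let $H^*$ be the limit of $H_\varepsilon$ along a sequence $\varepsilon\to0$, so that $\max H^*=1$. If $H^*(y)>0$, then eventually
$\Theta_y(H_\varepsilon)\le sH_\varepsilon(y)$, and lower semicontinuity gives $\Theta_y(H^*)\le sH^*(y)$.
If $H^*(y)=0$, then $\Theta_y(H^*)=0$.
\end{proof}

Fix $\eta>0$, and let $H=H^*+\eta$ and $h=H\circ\xi$. By subadditivity,
$\Theta_y(H)\le sH^*(y)+\eta\alpha\le sH(y)$. In other words, writing $\E^z$ for conditional expectation given the $n$ labels
that make up $\xi(z)$,
\begin{equation}\label{eq:cap}
\E^z\theta_z(h)\le s\,h(z)\qquad\text{for all }z\in Z.
\end{equation}
Lemma~\ref{lem:upper} with $\kappa=s/\alpha$ now gives
\begin{equation}\label{eq:upper}
\E\,\Phi(h)\ \le\ m^n\mu(H)\,\alpha\ln(s/\alpha).
\end{equation}

\subsection{Revealing the labels}

\begin{proposition}\label{prop:lower}
$\ \E\,\Phi(h)\ge\gamma\,m^n\big(\mu(H\ln H)-\mu(H)\ln\mu(H)\big)$.
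\end{proposition}

\begin{proof}
Order the $mn$ labels in any fixed way. Let $\E_j$ denote conditional expectation given the first $j$ of them, and let
$h_j=\E_jh$. Then $h_0$ is the constant $\mu(H)$, $h_{mn}=h$, and each value $h_j(z)$ is positive and determined by $\xi(z)$.

The labels are independent, so $\E_j$ and $\E^z$ commute. By Jensen's inequality and \eqref{eq:cap},
\begin{equation}\label{eq:capj}
\E^z\theta_z(h_j)\le\E^z\E_j\theta_z(h)=\E_j\E^z\theta_z(h)\le s\,h_j(z).
\end{equation}

Fix $j\ge1$, and say the $j$th label is $\xi_k(a)$. Then $\delta=h_j-h_{j-1}$ vanishes outside the slice $\{z_k=a\}$.
For $0\le u\le1$ put $g_u=h_{j-1}+u\delta$. Convexity of $\theta_z$ and \eqref{eq:capj} give
$\E^z\theta_z(g_u)\le s\,g_u(z)$. As $g_u(z)$ is determined by $\xi(z)$, this says
\[
\E^z\rho_z(g_u)\le s.
\]
Apply Lemma~\ref{lem:convex} at $g_u$, with $U=\{b:f_k(b)>s\}$, and take expectations. Since $\delta(z)^2/g_u(z)$ is also
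determined by $\xi(z)$, we obtain
\[
\frac{d^2}{du^2}\E\,\Phi(g_u)\ \ge\ \sum_{b\in U}\mu_k(b)(f_k(b)-s)\cdot\E\sum_z\frac{\delta(z)^2}{g_u(z)}
\ \ge\ \gamma\,\frac{d^2}{du^2}\E\,\Psi(g_u).
\]
So $F(u)=\E(\Phi-\gamma\Psi)(g_u)$ is convex. Also $F'(0)=0$, because $\E_{j-1}\delta=0$. Hence $F(1)\ge F(0)$.

Summing over $j$ and using $\Phi(h_0)=0$, we get $\E\,\Phi(h)\ge\gamma(\E\,\Psi(h)-\Psi(h_0))$. This is the assertion,
since each $\xi(z)$ has law $\mu$.
\end{proof}

Combine Proposition~\ref{prop:lower} with \eqref{eq:upper}, and let $\eta\to0$. The result is
\[
\mu(H^*)\,\alpha\ln(s/\alpha)\ \ge\ \gamma\big(\mu(H^*\ln H^*)-\mu(H^*)\ln\mu(H^*)\big)\ \ge\ \gamma\,\mu(H^*)\ln(1/t).
\]
The last step is Jensen's inequality for $\mu(\,\cdot\mid\B)$, and uses that $H^*$ vanishes outside $\B$.
As $\mu(H^*)>0$, this proves \eqref{eq:goal} and the theorem.\qed

\section{The variance bound}\label{sec:variance}

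Here we prove \eqref{eq:variance}; its sharpness is shown in Section~\ref{sec:examples}. We identify points of the cube with
subsets of $[n]=\{1,\dots,n\}$.

The \emph{dual} of $\A$ is $\A'=\{S:[n]\setminus S\notin\A\}$. Replacing $(\A,\B,p)$ by $(\A',\B',q)$ preserves the correlation and
the influences, and changes $t$ to $1-t$. Thus
\begin{equation}\label{eq:dual}
c(p,t)=c(q,1-t),
\end{equation}
and in proving \eqref{eq:variance} we may assume $p\le1/2$. Let $\hat\A(S)$ be the coefficients of $\chi_\A$ in the orthonormal
basis $\prod_{k\in S}(x_k-p)/\sqrt{pq}$. The next proposition and its use follow \cite{CLL,Keevash}, which treat $p=1/2$.
What is new is the choice of projections and of trace.

\begin{proposition}\label{prop:spectral}
For $p\le1/2$ and increasing $\A,\B$,
\[
\Cor(\A,\B)\ \ge\ \sum_{S,T}\hat\A(S)^2\,\hat\B(T)^2\Big(1-(-p/q)^{|S\cap T|}\Big).
\]
\end{proposition}

\begin{proof}
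Consider the algebra $M_2(\mathbb{R})\oplus\mathbb{R}$ with the trace $\tau(M\oplus c)=p\tr M+(1-2p)c$.
Let $X$ and $Y$ be the orthogonal projections onto $\mathbf a=(1,0)$ and $\mathbf b=(\sqrt p,\sqrt q)$ in the first summand,
with $0$ in the second. Then
\[
\tau(1)=1,\qquad\tau(X)=\tau(Y)=p,\qquad\tau(XY)=p^2,\qquad\tau(XYXY)=p^3.
\]
Pass to the $n$th tensor power, let $X_k,Y_k$ be the copies of $X,Y$ in the $k$th factor, and form the projections
\[
P=\chi_\A(X_1,\dots,X_n),\qquad Q=\chi_\B(Y_1,\dots,Y_n).
\]
Since $\tau(XY)=\tau(X)\tau(Y)$, we have $\tau(PQ)=\mu(\A)\mu(\B)$.

The tensor power is a direct sum of matrix algebras indexed by the sets $R\subseteq[n]$. Block $R$ acts on
$(\mathbb{R}^2)^{\otimes R}$, has $X_k=Y_k=0$ for $k\notin R$, and enters $\tau$ with weight $p^{|R|}(1-2p)^{n-|R|}$.
Because $\A$ is increasing and $\mathbf a,\mathbf b^\perp$ are linearly independent, the range of $P$ in this block has the basis
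\[
w_S=\bigotimes_{k\in S}\mathbf a\ \otimes\bigotimes_{k\in R\setminus S}\mathbf b^\perp\qquad(S\subseteq R,\ S\in\A).
\]
We have $Y_kw_S=0$ for $k\notin S$. As $\B$ is increasing, it follows that $Qw_S=0$ unless $S\in\B$. So in block $R$ the rank of
$PQP$ is at most the number of subsets of $R$ in $\A\cap\B$.

The weights of the blocks $R\supseteq S$ add up to $p^{|S|}q^{n-|S|}$, and each nonzero eigenvalue $\sigma$ of $PQP$ satisfies
$2\sigma-\sigma^2\le1$. Therefore $\mu(\A\cap\B)\ge2\tau(PQ)-\tau(PQPQ)$, that is,
\begin{equation}\label{eq:trace}
\Cor(\A,\B)\ge\mu(\A)\mu(\B)-\tau(PQPQ).
\end{equation}

Put $\tilde X=(X-p)/\sqrt{pq}$ and $\tilde Y=(Y-p)/\sqrt{pq}$, and consider
$\tau(\tilde X^i\tilde Y^j\tilde X^{i'}\tilde Y^{j'})$ with exponents in $\{0,1\}$. If some exponent is $0$, then by cyclicity
this equals $\tau(\tilde X^{i+i'})\tau(\tilde Y^{j+j'})$, which is $1$ if $(i,j)=(i',j')$ and $0$ otherwise. In the remaining case,
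\[
\tau(\tilde X\tilde Y\tilde X\tilde Y)=\tau(\tilde X^2\tilde Y^2)+\frac{\tau((XY-YX)^2)}{2p^2q^2}
=1+\frac{p^3-p^2}{p^2q^2}=-\frac pq.
\]
Expanding $P$ and $Q$ thus gives $\tau(PQPQ)=\sum_{S,T}\hat\A(S)^2\hat\B(T)^2(-p/q)^{|S\cap T|}$.
The proposition now follows from \eqref{eq:trace} and Parseval's identity.
\end{proof}

\begin{proof}[Proof of \eqref{eq:variance}]
Fix $T\ne\emptyset$. Choose $x,y$, each with law $\mu$, so that the pairs $(x_k,y_k)$ are independent, with $x_k=y_k$ for
$k\notin T$, and with $(x_k,y_k)$ equal to $(1,0)$, $(0,1)$, $(0,0)$ with probabilities $p$, $p$, $1-2p$ for $k\in T$.
For $k\in T$ the correlation coefficient of $x_k$ and $y_k$ is $-p/q$, so
\[
\sum_S\hat\A(S)^2\big(1-(-p/q)^{|S\cap T|}\big)=\Pr(x\in\A,\ y\notin\A).
\]
Take any $k\in T$. Given $(x_k,y_k)=(1,0)$, the mean of $\chi_\A(x)-\chi_\A(y)$ is $I_k(\A)$. Hence the probability on the right is at
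least $p\,\Imin(\A)$. Insert this in Proposition~\ref{prop:spectral}, and use $\sum_{T\ne\emptyset}\hat\B(T)^2=t(1-t)$.
\end{proof}

\section{Are tribes extremal?}\label{sec:examples}

We first check that the factor $\ln(1/t)$ in Theorem~\ref{thm:main} is best possible.

\mn\textbf{Example.}
Fix $t\in(0,1)$. Let each $\Omega_k$ be $\{0,1,2\}$, with masses $1-t^{1/n}$, $t^{1/n}-\varepsilon$ and $\varepsilon$.
Let $\B$ be the event that no coordinate is $0$, so that $\mu(\B)=t$, and let $f$ indicate that some coordinate is $2$.
As $\varepsilon\to0$,
\[
\alpha\sim n\varepsilon,\qquad r\sim n\varepsilon\,t^{-1/n},\qquad\mu\big((f_k-r)_+\big)=\varepsilon(1-r)\sim\varepsilon.
\]
So $(r-\alpha)/\min_k\mu((f_k-r)_+)$ tends to $n(t^{-1/n}-1)$, which in turn tends to $\ln(1/t)$ as $n\to\infty$.

\medskip
For the cube we use the tribes of Ben-Or and Linial \cite{BL}. The calculation is that of \cite[Section 7]{FKKK},
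carried out for general $p$ and $t$.

\mn\textbf{Example.}
Put $L=\ln(1/t)$, and split $[n]$ into $\ell=\lceil Lq^{-w}\rceil$ blocks of size $w$. Let $\A$ consist of the sets that contain
a block, and $\B$ of the sets that meet every block. Then $\mu(\B)=(1-q^w)^\ell\to t$ as $w\to\infty$, and every influence of $\A$
equals $p^{w-1}(1-p^w)^{\ell-1}$. Also
\begin{align*}
\Cor(\A,\B)&=\big((1-p^w)(1-q^w)\big)^\ell-(1-p^w-q^w)^\ell\\
&\le\ell\,p^wq^w\big((1-p^w)(1-q^w)\big)^{\ell-1}.
\end{align*}
Hence
\[
\Cor(\A,\B)/\Imin(\A)\le p\,\ell q^w(1-q^w)^{\ell-1}\to p\,t\ln(1/t).
\]
With \eqref{eq:dual} this shows that $c(p,t)\le\T(p,t)$. Letting $t\to1$ and $t\to0$, we see that the constant in
\eqref{eq:variance} can exceed neither $p$ nor $q$. This completes the proof of Theorem~\ref{thm:variance}.

\begin{proof}[Proof of Theorem~\ref{thm:profile}]
It remains to bound $c$ from below. Since $(1-t)\ln\frac1{1-t}\le t$, we have $\T(p,t)\le t\min(pL,q)$. So \eqref{eq:cube} gives
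\begin{equation}\label{eq:ratio}
\frac{\T(p,t)}{c(p,t)}\le\min\Big\{\frac{1+pL}{q},\ 1+\frac1{pL}\Big\}.
\end{equation}
The first term tends to $1$ as $p\to0$, and the second as $t\to0$. The cases $p\to1$ and $t\to1$ follow from \eqref{eq:dual},
as $\T$ has the same symmetry.

For the uniform bound we may assume $p\le1/2$. The first term in \eqref{eq:ratio} increases with $p$, the second decreases,
and both equal $2+1/L$ at $p=1/(1+L)$. Hence $\T/c\le5/2$ when $L\ge2$. When $L\le2$, Theorem~\ref{thm:variance} gives
\[
\frac{\T(p,t)}{c(p,t)}\le\frac{L}{1-e^{-L}}\le\frac{2}{1-e^{-2}}<\frac52.\qedhere
\]
\end{proof}

Theorem~\ref{thm:profile} answers the question in the title of this section asymptotically, along each of the four sides of
the square $0<p,t<1$. We expect the same answer in the interior.

\begin{conjecture}\label{conj:tribes}
$c(p,t)=\T(p,t)$ for all $p,t\in(0,1)$.
\end{conjecture}
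\noindent
At $p=t=1/2$ this would say that, for balanced $\B$, the constant $1/2$ in \eqref{eq:CLL} can be raised to $\ln2$,
matching the upper bound found in \cite{FKKK}. That case remains open.

\begin{thebibliography}{99}

\bibitem{Barthe} F. Barthe, On a reverse form of the Brascamp--Lieb inequality,
{\it Invent. Math.} \textbf{134}, pp.~335--361, 1998.

\bibitem{BL} M. Ben-Or and N. Linial, Collective coin flipping, in {\it Randomness and Computation}
(S. Micali, ed.), pp.~91--115, Academic Press, 1990.

\bibitem{Bhatia} R. Bhatia, {\it Matrix Analysis}, Springer, 1997.

\bibitem{CLL} F. Chang, H. Liu, and M. Liu, A proof of Chv\'atal's conjecture via a sharp correlation
inequality, arXiv:2609.19123, 2026.

\bibitem{Chvatal} V. Chv\'atal, Intersecting families of edges in hypergraphs having the hereditary property,
in {\it Hypergraph Seminar}, Lecture Notes in Math. \textbf{411}, pp.~61--66, Springer, 1974.

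\bibitem{Cohen} M. B. Cohen, Y. T. Lee, C. Musco, C. Musco, R. Peng, and A. Sidford, Uniform sampling for
matrix approximation, arXiv:1408.5099, 2014.

\bibitem{Eldan} R. Eldan, Second-order bounds on correlations between increasing families,
arXiv:1912.11641, 2019.

\bibitem{EFF} D. Ellis, Y. Filmus, and E. Friedgut, Chv\'atal's conjecture: a proof from The Book,
arXiv:2609.28404, 2026.

\bibitem{Forster} J. Forster, A linear lower bound on the unbounded error probabilistic communication
complexity, {\it J. Comput. System Sci.} \textbf{65}, pp.~612--625, 2002.

\bibitem{FKKK} E. Friedgut, J. Kahn, G. Kalai, and N. Keller, Chv\'atal's conjecture and correlation
inequalities, {\it J. Combin. Theory Ser. A} \textbf{156}, pp.~22--43, 2018; arXiv:1608.08954.

\bibitem{Harris} T. E. Harris, A lower bound for the critical probability in a certain percolation process,
{\it Proc. Cambridge Phil. Soc.} \textbf{56}, pp.~13--20, 1960.

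\bibitem{Keevash} P. Keevash, On Kahn's flow conjecture, arXiv:2609.23595, 2026.

\bibitem{KMS} N. Keller, E. Mossel, and A. Sen, Geometric influences II: Correlation inequalities and noise
sensitivity, {\it Ann. Inst. Henri Poincar\'e Probab. Stat.} \textbf{50}, pp.~1121--1139, 2014.

\bibitem{Kleitman} D. J. Kleitman, Extremal hypergraph problems, in {\it Proceedings of the 7th British
Combinatorial Conference} (B. Bollob\'as, ed.), pp.~44--65, Cambridge University Press, 1979.

\bibitem{Talagrand} M. Talagrand, How much are increasing sets positively correlated?,
{\it Combinatorica} \textbf{16}, pp.~243--258, 1996.

\end{thebibliography}
\end{document}
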